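\documentclass[reqno]{amsart}
\usepackage[margin=1.38in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\deff}[1]{\textbf{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\free}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\countInt}{\mathfrak{I}}
\newcommand{\countNon}{\mathfrak{N}}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\Exp}{E}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
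\makeatother

\title[Zero-dimensional degree-Rips modules]{Size and decomposition of
zero-dimensional degree-Rips modules via peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree-Rips bifiltration of a finite metric space tracks its density-based
clusters over all scales and all degree thresholds. We study the size and the
decomposition of its zero-dimensional persistence module. For $n$ points, the
obvious bound on the number of generators is quadratic. We prove that in every
fixed Euclidean or doubling dimension the module has an exact presentation of
size $O(n\log n)$, and that uniform samples attain this order. In any metric
space, a presentation can be computed in time $O(n^{2.69})$.

We then show that there are always at least $n/2$ interval summands, and that in
fixed dimension all but $O(n)$ of the other summands are accounted for by
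near-ties between degrees. Such ties can be frequent in the worst case, but they
are rare in random data. As an application, for samples from any density that is
bounded above and below on a Lipschitz domain, the expected number of
non-interval summands is $O(n)$, and intervals make up a constant proportion of
the decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Density-based clustering depends on two parameters, a scale $\eps$ and a
threshold $k$. One keeps the points that have at least $k$ neighbors within
distance $\eps$, joins those at distance at most $\eps$, and takes connected
components. These are the clusters of core points of DBSCAN~\cite{dbscan}.
Varying $\eps$ gives the hierarchy behind HDBSCAN~\cite{hdbscan}. Varying both
parameters gives the connected components of the \emph{degree-Rips
bifiltration}~\cite{rivet}. This is a standard construction in multiparameter
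persistence, because it requires no choice of bandwidth and has stability
guarantees~\cite{blumbergLesnick,rolleScoccola}.

The associated persistence module decomposes into indecomposable summands. Some
of them are intervals, which can be read like the bars of a barcode, while the
others belong to a wild classification problem~\cite{bbos}. Alonso and
Kerber~\cite{alonsoKerber} asked how common intervals are in practice. For the
\emph{density-Rips} bifiltration, where the density of each point is fixed in
advance, they proved that at least a quarter of the summands of a large random
sample are intervals in expectation. They singled out degree-Rips as the next
case and left it open.

The obstacle is size. In density-Rips every point enters at one grade, so the
module has $n$ generators and at most $n$ summands. In degree-Rips every point
enters at up to $n$ incomparable grades, and so does every edge. Treating the $n$
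thresholds one at a time bounds the number of generators, and of summands, only
by $n^2$, and it takes cubic time. A linear number of intervals could then be a
negligible part of the decomposition. We therefore ask two questions. How large
is the module really? And how many of its summands are not intervals?

\subparagraph{Contributions.}
We show that the module is nearly linear in size. For $n$ points in $\bR^d$, or
in a metric space of bounded doubling dimension, the whole two-parameter
hierarchy of clusters is given exactly by a graph with $O(n\log n)$ vertices and
edges, each carrying a single grade (\cref{thm:size}). Thus all $n$ HDBSCAN
cluster trees, together with the maps between them, take only a logarithmic
factor more space than the single-linkage tree. To our knowledge, no subquadratic
bound was known. The order $n\log n$ is attained by uniform samples in every
dimension (\cref{prop:tight}).

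The graph can be computed in time $O(n^{2.69})$ in any metric space and in
near-quadratic time in the plane (\cref{thm:algorithm}). In general metric spaces
the problem is at least as hard as Boolean matrix multiplication
(\cref{prop:bmm}).

We then answer the question about intervals. Every finite metric space has at
least $n/2$ interval summands (\cref{thm:intervals}), but there can be
$\Omega(n\log n)$ other summands, even in bounded doubling dimension
(\cref{ex:many}). We prove that this does not happen for random data. For
independent samples from a density that is bounded above and below on a Lipschitz
domain, the expected number of non-interval summands is $O(n)$, and so the
expected proportion of intervals is bounded away from zero (\cref{thm:random}).
The density need not be continuous. \Cref{tab:bounds} collects the bounds.

\begin{table}[ht]
\caption{\label{tab:bounds}Bounds for the zero-dimensional degree-Rips module of
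$n$ points.}
\centering
\begin{tabular}{lcc}
\toprule
 & One threshold at a time & This paper\\
\midrule
Size of a presentation, fixed dimension & $O(n^2)$ & $\Theta(n\log n)$\\
Time to compute one, any metric & $O(n^3)$ & $O(n^{2.69})$\\
Non-interval summands, bounded doubling & $O(n^2)$ & $\Theta(n\log n)$\\
Non-interval summands, random sample & $O(n^2)$ & $O(n)$ expected\\
\bottomrule
\end{tabular}
\end{table}

The proofs rest on \emph{peaks}, the points at which a cluster is born. A peak
for the threshold $k$ is at least as dense as its $k$ nearest neighbors, which
forces the neighborhoods of different peaks to have bounded overlap. So there are
only $O(n/k)$ such peaks. It follows that few summands can span many thresholds.
The main structural step is \cref{thm:ties}, which shows that a non-interval
summand spanning few thresholds requires two well-separated regions whose maximal
degrees almost agree. In a random sample, these maxima fluctuate too much for
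this to be common.

\subparagraph{Related work.}
The closest earlier work is~\cite{alonsoKerber}, from which we take rooted
subsets and the use of the nearest neighbor graph to find intervals. Alonso,
Kerber and Skraba~\cite{aks} show that the degree-Rips module of a large random
sample has a non-interval summand with high probability, and ask for the
distribution of such summands. \Cref{thm:random} bounds their number in
homological dimension zero.

Morozov and Scoccola~\cite{morozovScoccola} compute a minimal presentation of the
zero-dimensional homology of a bifiltered graph in time log-linear in the size of
the graph. That size can be cubic for degree-Rips, but their algorithm applies
directly to our smaller graph. The result can then be passed to a decomposition
algorithm such as~\cite{aida}. Neto et al.~\cite{neto} compute many HDBSCAN
hierarchies at once by sharing a subgraph between them. Buchet, Dornelas and
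Kerber~\cite{bdk} sparsify the related multicover filtration in all homological
dimensions, at the price of an approximation.

Bounded overlap of nearest neighbor balls is a classical
tool~\cite{stone,mttv}. For all $k$-nearest neighbor balls the overlap is $O(k)$.
Our observation is that for the balls of peaks it is $O(1)$.

\section{Preliminaries}

\subparagraph{Persistent sets and persistence modules.}
Let $P$ be a finite poset, whose elements we call \deff{grades}, and fix a field.
A \deff{persistent set} is a functor from $P$ to finite sets, and a
\deff{persistence module} is a functor from $P$ to finite-dimensional vector
spaces. Taking free vector spaces turns a persistent set $S$ into a module
$\free S$. A \deff{generator} of $S$ is an element that is not the image of an
element of smaller grade. The generators of $S$ form a minimal generating set of
$\free S$.

A \deff{graded graph} $\Gamma$ is a graph in which every vertex and every edge
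has one grade, the grade of an edge being at least those of its endpoints. The
components of the subgraphs of grade at most $p$ form a persistent set
$\pi_0\Gamma$. The module $\free\pi_0\Gamma$ has a presentation with one
generator per vertex and one relation per edge.

\subparagraph{The degree-Rips persistent set.}
Let $M$ be a metric space with $n\geq2$ points. We write $|xy|$ for distances and
$B(x,r)$ for closed balls. Let $\deg_\eps(x)$ be the number of points $y\neq x$
with $|xy|\leq\eps$. For $0\leq k<n$, let $r_k(x)$ be the least $\eps\geq0$ with
$\deg_\eps(x)\geq k$. The graph $D(\eps,k)$ has as vertices the points with
$r_k(x)\leq\eps$, and as edges the pairs of vertices at distance at most $\eps$.

A \deff{scale} is a distance that occurs in $M$, including $0$. Let $P$ be the
set of pairs $(\eps,k)$ with $\eps$ a scale and $0\leq k<n$, where
$(\eps,k)\leq(\eps',k')$ if $\eps\leq\eps'$ and $k\geq k'$. Throughout,
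\[
  S\coloneqq\pi_0D \qquad\text{and}\qquad F\coloneqq\free S
\]
are the \deff{degree-Rips persistent set} and \deff{module} of $M$. \deff{Row}
$k$ consists of the grades $(\eps,k)$. Note that the structure maps go from row
$k+1$ to row $k$.

We measure the dimension of $M$ by the largest number $\kappa$ of points that lie
in a ball of some radius $r$ and have pairwise distances greater than $r/2$. For
$M\subset\bR^d$, comparing volumes gives $\kappa\leq5^d$. If every ball is
covered by $\lambda$ balls of half the radius, then $\kappa\leq\lambda^2$.

\subparagraph{Decomposition.}
By the Krull--Schmidt theorem, a module is a direct sum of indecomposables in an
essentially unique way. An \deff{interval} is a module that is one-dimensional on
a connected convex subset of $P$, with identity maps, and zero elsewhere. Every
module over a chain is a direct sum of intervals. So is every module over a
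product of two finite chains whose spaces have dimension at most
one~\cite[Theorem 24]{abeny}.

The rows in which an indecomposable summand of $F$ is nonzero are consecutive,
since a zero row between them would split it. We call the largest one its
\deff{top row}. A summand that lives in a single row is an interval. Finally, an
idempotent endomorphism $\varphi$ of $S$ gives a
decomposition~\cite{alonsoKerber}
\begin{equation}\label{eq:idempotent}
  \free S\cong\img(\Id-\free\varphi)\oplus\free(\img\varphi).
\end{equation}
The generators that $\varphi$ does not fix form a \deff{rooted subset}.

\section{Peaks and the size of the module}

For each $k$, order the points by $r_k$, breaking ties with a fixed total order
on $M$. When the row is clear, ``earlier'' refers to this order.

\begin{definition}
A point $x$ is a \deff{$k$-peak} if it is the earliest point of its component in
$D(r_k(x),k)$. We write $p_k$ for the number of $k$-peaks.
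\end{definition}

The earliest point of any component of $D(\eps,k)$ is a $k$-peak. Hence row $k$
of $F$ is generated by $p_k$ elements. The minimal number of generators is
additive under direct sums, so \emph{at most $p_k$ indecomposable summands of $F$
are nonzero in row $k$}.

\begin{lemma}\label{lem:peaks}
Distinct $k$-peaks $x,x'$ satisfy $|xx'|>\max\{r_k(x),r_k(x')\}$. Moreover,
\[
  p_k\leq\frac{\kappa n}{k+1}.
\]
\end{lemma}
\begin{proof}
The ball $B_x\coloneqq B(x,r_k(x))$ of a peak $x$ contains no earlier point,
because such a point would be adjacent to $x$ in $D(r_k(x),k)$. Applying this to
the later of $x$ and $x'$ gives the first claim.

Fix $y\in M$, put $r=r_k(y)$, and let $x$ be a peak with $y\in B_x$. Since $y$ is
not earlier than $x$, we have $r_k(x)\leq r$. The ball $B(y,2r_k(x))$ contains
$B_x$, which has at least $k+1$ points, so $r\leq2r_k(x)$. Thus all such peaks
lie in $B(y,r)$, and by the first claim their pairwise distances exceed $r/2$.
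There are at most $\kappa$ of them. Counting the pairs $(x,y)$ with $y\in B_x$
gives $(k+1)p_k\leq\kappa n$.
\end{proof}

\subparagraph{The skeleton.}
We connect the peaks by the elder rule within each row, and add edges between
consecutive rows.

\begin{definition}
The \deff{skeleton} of $M$ is the graded graph $\Gamma$ with a vertex $(x,k)$ of
grade $(r_k(x),k)$ for each $k$-peak $x$, and with the following edges.
\begin{enumerate}
\item If $x$ is not the earliest point of $M$, let $t$ be the first scale at
  which its component in row $k$ contains an earlier point, and let $y$ be the
  earliest point of that component. Join $(x,k)$ to $(y,k)$ at grade $(t,k)$.
\item If $k\geq1$, let $y$ be the earliest point, for row $k-1$, of the component
  of $x$ in $D(r_k(x),k-1)$. Join $(x,k)$ to $(y,k-1)$ at grade $(r_k(x),k-1)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:size}
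The persistent set $S$ is isomorphic to $\pi_0\Gamma$. The skeleton has at most
$\kappa n(1+\ln n)$ vertices and at most twice as many edges. In particular, for
bounded $\kappa$ and over every field, $F$ has a presentation of size
$O(n\log n)$.
\end{theorem}
\begin{proof}
The counts follow by summing \cref{lem:peaks} over $k$.

Fix a grade $(\eps,k)$, and send each vertex $(x,j)$ of grade at most $(\eps,k)$
to the component of $x$ in $D(\eps,k)$. Every edge of $\Gamma$ joins two points
that are connected in $D$ at the grade of the edge. So we obtain a natural map
$\pi_0\Gamma\to S$. It is surjective because every component contains a $k$-peak.

For injectivity, start at a vertex $(x,j)$ that is sent to a component $C$. Edges
of the second kind lead from it to a vertex $(y,k)$ with $y\in C$, and all of
them have grade at most $(\eps,k)$. If $y$ is not the earliest point of $C$, its
edge of the first kind has grade at most $(\eps,k)$ and leads to an earlier peak
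in $C$. Repeating this, we reach the earliest point of $C$. Hence all vertices
sent to $C$ are connected.
\end{proof}

Robust single linkage~\cite{chaudhuriDasgupta} uses the same vertices, but joins
points at distance up to $\alpha\eps$, where $\sqrt2\leq\alpha\leq2$. Define
peaks and the skeleton from these graphs. Then the exponential dependence on the
dimension disappears.

\begin{proposition}\label{prop:alpha}
For this variant, \cref{lem:peaks,thm:size} hold with $\kappa$ replaced by $1$ if
$\alpha\geq2$, in every metric space. For $M\subset\bR^d$, one can replace
$\kappa$ by $d+1$ if $\alpha=\sqrt2$, and by $\alpha^2/(\alpha^2-2)$ if
$\alpha>\sqrt2$.
\end{proposition}
\begin{proof}
Distinct peaks now satisfy $|xx'|>\alpha\max\{r_k(x),r_k(x')\}$, so the balls
$B_x$ are disjoint for $\alpha\geq2$. In $\bR^d$, suppose that $y$ lies in the
balls of $m\geq2$ peaks. Then $y$ is none of them. By the law of cosines, the
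unit vectors from $y$ to these peaks have pairwise inner products less than
$1-\alpha^2/2$. At most $d+1$ vectors in $\bR^d$ have pairwise negative inner
products. For $\alpha>\sqrt2$, expanding the squared norm of their sum gives
$0\leq m+m(m-1)(1-\alpha^2/2)$, that is, $m\leq\alpha^2/(\alpha^2-2)$.
\end{proof}

\subparagraph{The logarithmic factor is typical.}
We return to the graphs $D(\eps,k)$.

\begin{proposition}\label{prop:tight}
For fixed $d\geq1$ and $n$ independent uniform points in $[0,1]^d$, the expected
minimal number of generators of $F$ is $\Theta(n\log n)$.
\end{proposition}
\begin{proof}
Almost surely all distances are distinct. Then the component of a $k$-peak $x$ in
$D(r_k(x),k)$ consists of points that have just reached degree exactly $k$, so it
is a generator of $S$. It therefore suffices to show that $\Exp p_k=\Omega(n/k)$
for $1\leq k\leq c_0n$, where $c_0>0$ is a small constant.

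Tile $\bR^d$ by cubes of volume $8k/n$, and let $R$ be their diameter. For a cube
$A$ and $t\leq R$, let $E_A$ be the event that $A$ contains a sample point with
$r_k\leq t$. It depends only on the sample points within distance $R$ of $A$, and
it is preserved when points are added. Its probability $q(t)$ is the same for all
cubes in $[0,1]^d$ that are farther than $R$ from the boundary. The function $q$
is continuous, with $q(0)=0$. Also $q(R)\geq1/2$, because by Chebyshev's
inequality a cube contains more than $k$ points with at least this probability.

Let $m$ be the number of cubes $A'$ whose distance from $A$ lies in $(3R,5R]$. It
depends only on $d$. Choose $t$ with $q(t)=1/(2m)$, and let $A$ be one of the
$\Omega(n/k)$ cubes in $[0,1]^d$ that are farther than $7R$ from the boundary.
The events $E_A$ and $E_{A'}$ depend on disjoint regions. Given the numbers of
points in these regions they are independent, with probabilities that increase
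with these numbers. Multinomial counts are negatively associated~\cite{joagDev},
so both events occur with probability at most $q(t)^2$.

Hence, with probability at least $q(t)-mq(t)^2=1/(4m)$, the event $E_A$ occurs
and no $E_{A'}$ does. Then $D(t,k)$ has a component that meets $A$ and stays
within distance $4R$ of it. This component contains a $k$-peak, and each peak is
found in this way for $O(1)$ cubes $A$.
\end{proof}

\section{Computing the skeleton}

The $(\min,\max)$-product of two real $n\times n$ matrices $U$ and $V$ has
entries $\min_y\max\{U_{xy},V_{yk}\}$. Duan and Pettie~\cite{duanPettie} compute
it in time $O(n^{(3+\omega)/2})$, where $\omega<2.373$ is the exponent of matrix
multiplication. We use such products to process all rows at once.

\begin{theorem}\label{thm:algorithm}
The skeleton of any metric space with $n$ points can be computed in time
$O(n^{2.69})$. For points in the Euclidean plane it can be computed in time
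$O(n^2\log^4n)$.
\end{theorem}
\begin{proof}
Sorting gives all $r_k(x)$ in time $O(n^2\log n)$. As in~\cite{hdbscan}, let
$T_k$ be a minimum spanning tree of $M$ for the weights
$\max\{|xy|,r_k(x),r_k(y)\}$. Its edges of weight at most $\eps$ span the
components of $D(\eps,k)$. One union-find sweep of $T_k$, storing the earliest
point of each component, yields the $k$-peaks, the edges among them, and the
edges that arrive from row $k+1$. This takes time $O(n\log n)$ per row.

To find the trees, run Bor\r{u}vka's algorithm for all $k$ in parallel. In each
of its $O(\log n)$ rounds we need, for every $x$ and $k$, a point $y$ outside the
current tree of $x$ that minimizes $\max\{|xy|,r_k(y)\}$. Number the current
trees of each row in binary. For each bit position and each value of that bit,
set $V_{yk}=r_k(y)$ if the tree of $y$ in row $k$ has that value, and
$V_{yk}=\infty$ otherwise. Multiply the distance matrix by $V$. After all entries
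are replaced by distinct ranks, each entry of the product also identifies a
minimizing $y$. Two different trees differ in some bit, so $O(\log n)$ products
answer all queries of the round. In total we use $O(\log^2n)$ products.

In the plane, each column of a product can be computed in time $O(n\log^2n)$.
Sort the points by $V_{yk}$, build a balanced binary tree on this order, and
store at each node the Voronoi diagram of its points, prepared for point
location. As a prefix of the order grows, its largest entry increases and its
distance to $x$ decreases. The minimum is attained at one of the two prefixes
between which these quantities cross. One descent of the tree finds them with
$O(\log n)$ nearest neighbor queries.
\end{proof}

The next construction shows that a subcubic algorithm for general metrics must be
able to multiply Boolean matrices in subcubic time. It also shows that the
dependence on $\kappa$ in \cref{thm:size} cannot be removed.

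\begin{proposition}\label{prop:bmm}
Given Boolean $m\times m$ matrices $U$ and $V$, one can construct in time
$O(m^2)$ a metric space with $6m$ points such that the product $UV$ can be read
off from the grades of the generators of $S$. If $U=0$, there are at least $m^2$
generators.
\end{proposition}
\begin{proof}
Take points $a_1,\dots,a_m$ and $b_1,\dots,b_m$, together with $2m$ auxiliary
points for the $a_i$ and $2m$ for the $b_l$. We list some pairs and give them
increasing distances in $(1,2)$. All other pairs have distance $2$, so we obtain
a metric. To \emph{raise} $a_i$ or $b_l$ means to list a new pair that joins it
to one of its auxiliary points. Auxiliary points have degree at most $m$ at
scales below $2$.

First list the pairs $a_ib_l$ with $U_{il}=1$, and raise every $a_i$ and $b_l$
until it has degree $m$. Then, for $k=1,\dots,m$, raise once each $b_l$ with
$V_{lk}=1$, then each $a_i$, and then each remaining $b_l$. When $a_i$ is raised
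in step $k$, it enters row $m+k$. Its neighbors there are the $b_l$ with
$U_{il}=V_{lk}=1$. So $S$ has a generator at this grade if and only if
$(UV)_{ik}=0$.
\end{proof}

\section{Intervals and tied peaks}

\subparagraph{A large rooted subset.}
Order the pairs of points by distance, breaking ties in a fixed way. Let $\nu(x)$
be the other point of the first pair that contains $x$. Along the walk
$x,\nu(x),\nu^2(x),\dots$ the pairs never move later in this order, so the walk
ends in a $2$-cycle of mutual nearest neighbors. Let $q\leq n/2$ be the number of
these $2$-cycles.

\begin{theorem}\label{thm:intervals}
For every finite metric space, at least $n-q\geq n/2$ of the indecomposable
summands of $F$ are intervals.
\end{theorem}
\begin{proof}
Choose one point in each $2$-cycle, and let $\rho(x)$ be the chosen point at
which the walk from $x$ arrives. The steps of this walk have length at most
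$r_1(x)$. Hence $x$ is connected to $\rho(x)$ in $D(\eps,0)$ as soon as it is not
isolated.

Define $\varphi\colon S\to S$ by sending each singleton component $\{x\}$ in row
$0$ to the component of $\rho(x)$, and fixing all other components. By the
previous paragraph, $\varphi$ commutes with the maps within row $0$. It commutes
with the maps from other rows, because a point of positive degree is not isolated
in row $0$. It is idempotent since $\rho\circ\rho=\rho$. Thus the $n-q$ points
that were not chosen form a rooted subset.

The summand $\img(\Id-\free\varphi)$ in~\eqref{eq:idempotent} lives in row $0$
and has dimension $n-q$ at the grade $(0,0)$. It is therefore a direct sum of at
least $n-q$ intervals.
\end{proof}

If the thresholds are spaced geometrically, this already gives a constant
proportion of intervals, with no randomness.

\begin{corollary}
Restrict $F$ to the rows $k=0,1,3,7,\dots$, of the form $2^i-1$. The restriction
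has at most $2\kappa n$ indecomposable summands, and the proportion of intervals
among them is at least $1/(4\kappa)$.
\end{corollary}
\begin{proof}
Each summand is nonzero in one of these rows, so \cref{lem:peaks} bounds their
number by $\sum_i\kappa n/2^i$. The intervals of \cref{thm:intervals} live in row
$0$ and remain summands.
\end{proof}

\subparagraph{Where the other summands come from.}
When all rows are kept, we have to control the summands that span few of them.

\begin{definition}\label{def:tied}
A $j$-peak $x$ is \deff{$h$-tied} if there are $t>0$ and a point $x'$ with
$t\leq|xx'|\leq2t$ such that $\deg_t(x)\geq j-h$ and $\deg_t(x')\geq j-h$, while
$\deg_t(y)\leq j+h$ for all $y\in B(x,t)\cup B(x',t)$.
\end{definition}

\begin{theorem}\label{thm:ties}
Let $0\leq h\leq k<n$. The number of non-interval indecomposable summands of $F$
that have top row $k$ and vanish in all rows $j<k-h$ is at most the number of
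pairs $(x,j)$ such that $k-h\leq j\leq k$ and $x$ is an $h$-tied $j$-peak.
\end{theorem}
\begin{proof}
We work in the band of rows $k-h,\dots,k$. Call a component of $D(\eps,j)$
\emph{low} if all its vertices have degree at most $k$ at scale $\eps$. A
component that maps to a low component is itself low. The components that are not
low span the image of row $k+1$. Let $Q$ be the quotient of $F$ by this image,
restricted to the band. It has the low components as a basis, and its maps send
basis elements to basis elements or to zero.

Let $N$ be the direct sum of the summands that we are counting. As $N$ vanishes
in row $k+1$, the image of that row lies in the complement of $N$. So $N$ is a
summand of $Q$. We will split off intervals from $Q$ and count the generators
that remain in row $k$.

\emph{Trees.} Two low components in the same row belong to the same \emph{tree}
if they have a common low image in that row. This is an equivalence relation. At
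the last scale at which a tree has members, it has exactly one, and all members
map to it. A \emph{peak of a tree} in row $j$ is a $j$-peak $x$ whose component
in $D(r_j(x),j)$ is a member. The earliest point of each member is such a peak.
In particular, a tree with one peak has at most one member at each scale.

A tree $\tau'$ in row $j+1$ \emph{feeds} a tree $\tau$ in row $j$ if some member
of $\tau'$ maps to a member of $\tau$ at the same scale. In that case,
\begin{equation}\label{eq:feed}
  \text{the last member of $\tau$ contains a member of $\tau'$ of the same
  scale.}
\end{equation}
Indeed, follow the given member of $\tau'$ within row $j+1$ to the last scale of
$\tau$. The resulting component maps to the last member of $\tau$, so it is low.

Call a tree \emph{simple} if it has one peak and is fed by at most one tree. The
members of a simple tree map to one another, so their low images in the next row
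lie in a single tree. Thus a simple tree feeds at most one tree.

\emph{Splitting off intervals.} Start from a simple tree in row $k$ and pass
repeatedly to the tree that it feeds. Stop at the first tree that is not simple,
or when there is no further tree in the band. Sequences with different starting
trees have no simple tree in common.

Suppose that all trees of a sequence are simple. Then the set of their members is
closed under taking low images and under taking preimages in the band. So it
spans a direct summand of $Q$. This summand has dimension at most one at every
grade, and is therefore a direct sum of intervals.

Split off all such summands, and call the remainder $Q'$. By Krull--Schmidt, $N$
is a summand of $Q'$. Each indecomposable summand of $N$ is nonzero in row $k$,
so their number is at most the number of generators of row $k$ of $Q'$. This row
is generated by the peaks of the non-simple trees in row $k$, together with one
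peak for each sequence that ends in a non-simple tree. It remains to assign
distinct tied peaks to these generators.

\emph{Finding tied peaks.} Let $x$ be a $j$-peak with $j$ in the band. We claim
that $x$ is $h$-tied if it lies in a low component $C$, at some scale $t>0$ and
in any row of the band, together with a point at distance at least $t$. Follow a
path in $C$ from $x$ to that point, and let $x'$ be its first vertex with
$|xx'|\geq t$. Then $|xx'|\leq2t$, and both $x$ and $x'$ have degree at least
$k-h\geq j-h$. A point within distance $t$ of $x$ or $x'$ has degree at most
$k\leq j+h$, since otherwise it would belong to $C$. This proves the claim, which
we apply in two situations.
\begin{enumerate}
\item[(a)] If a tree has several peaks, all of them are tied. Let $x,y$ be two of
  them. When the later one appears, they are in different components. Let $t$ be
  the first scale at which they share a component. This component is low. At the
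  preceding scale $x$ and $y$ were vertices and were not adjacent. Since $|xy|$
  is itself a scale, $|xy|\geq t$.
\item[(b)] If $\tau$ is fed by a simple tree $\tau'$ and by another tree, the
  peak $x$ of $\tau'$ is tied. By~\eqref{eq:feed}, the last member of $\tau$, at
  scale $t$ say, contains two different components of the preceding row at that
  scale. One of them contains $x$, and the points of the other are farther than
  $t$ from $x$.
\end{enumerate}

Trees in row $k$ are not fed, so the non-simple ones have several peaks. By (a),
we can assign each of these peaks to itself. Now consider a sequence that ends in
a non-simple tree $\tau$, preceded by $\tau'$. If $\tau$ is also fed by another
tree, we assign the peak of $\tau'$, by (b). Otherwise $\tau$ has several peaks,
and we assign one of them, by (a). In both cases the assigned pair $(x,j)$
determines $\tau'$, and hence the sequence. The three kinds of pairs lie,
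respectively, in non-simple trees of row $k$, in simple trees, and in non-simple
trees of other rows. So the assignment is injective.
\end{proof}

\begin{example}\label{ex:many}
Ties can produce $\Omega(n\log n)$ non-interval summands in spaces with
$\kappa\leq10$. Let $M_0$ be a point. Given $M_l$, with $m$ points and diameter
at most $2$, form $M_{l+1}$ from four copies of $M_l$ scaled by $1/20$ and six
new points $a,u,b,v,c,w$, which form a hexagon in this order. Neighbors on the
hexagon have distance $1$. The distances between the hexagon and the copies are
distinct numbers in $(1,1+\eta]$, where $\eta\leq1/10$ is smaller than every
nonzero distance within a copy. All remaining distances are $2$. This is a
metric. A ball of radius less than $1$ is a single point or lies in one copy, and
the copies have diameter at most $1/10$, so $\kappa\leq10$ by induction.

As the scale runs from $1$ to $1+\eta$, the degrees on the hexagon rise from $2$
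to $4m+2$ in unit steps, in an order that we are free to choose. The other points
have degree at most $m+5$ at scales below $2$. We let the six points reach each
multiple $j$ of $4$ in the order $a,u,b,v,c,w$. Once they all have degree $j$, we
raise $a$, $b$ and $c$, in this order, to $j+3$. Then we raise $u$ to $j+1$, then
$v$ to $j+2$, then $w$ to $j+3$, and finally $u$ and $v$ to $j+3$.

For $m+5<j\leq4m-2$, let $N_j$ be spanned by the differences of components of the
hexagon, in rows $j+1,j+2,j+3$ and at scales below $2$. In rows $j$ and $j+4$,
the part of the hexagon that is present is always connected, and $a$ enters first
in rows $j$ to $j+4$. Hence $N_j$ is a submodule of $F$. It is a retract: at its
grades, send a component $C$ of the hexagon to $C-C_a$, where $C_a$ is the
component of $a$, and send everything else to zero. After rescaling, the same
holds for each copy of the hexagon in a later space $M_{l'}$. Each retraction
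vanishes on all the other submodules, so their direct sum is a summand.

When $a,b,c$ have just reached degree $j+3$, the module $N_j$ has dimension two
in row $j+3$. The next three stages merge $\{a,b\}$ in row $j+1$, $\{b,c\}$ in
row $j+2$, and $\{c,a\}$ in row $j+3$. On these four grades, $N_j$ is a plane with
three maps onto lines whose kernels are distinct. This restriction is
indecomposable, so $N_j$ is not a sum of intervals. The number $J_l$ of such
submodules for $M_l$ satisfies $J_{l+1}\geq4J_l+3m/4-3$, where $m=3\cdot4^l-2$.
Thus $J_l=\Omega(l\,4^l)$.
\end{example}

\section{A lower bound on the expected proportion of intervals}

The ties in \cref{ex:many} were scheduled by hand. In a random sample they are
too rare to affect the order of the count.

\begin{theorem}\label{thm:random}
Let $\Omega\subset\bR^d$ be the closure of a bounded Lipschitz domain, for
instance a cube or a ball. Let $M$ consist of $n\geq2$ independent points with a
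density $f$ on $\Omega$ that satisfies $0<a\leq f\leq b$. Let $\countInt_n$ and
$\countNon_n$ be the numbers of interval and non-interval summands in the
indecomposable decomposition of $F$. Then
\[
  \Exp[\countNon_n]\leq Cn
  \qquad\text{and}\qquad
  \Exp\left[\frac{\countInt_n}{\countInt_n+\countNon_n}\right]\geq c,
\]
where $C$ and $c>0$ depend only on $\Omega$, $a$ and $b$.
\end{theorem}

From now on, constants depend only on $\Omega$, $a$ and $b$, and balls are taken
in $\bR^d$. We use the uniform cone property of Lipschitz domains. There are
$t_0,\theta>0$ such that, for any $u,u'\in\Omega$ with $|uu'|\leq t_0$, some unit
vector $e$ satisfies
\begin{equation}\label{eq:cone}
  B(u+se,\theta s)\cup B(u'+se,\theta s)\subset\Omega
  \qquad\text{for all } 0<s\leq t_0.
\end{equation}
In particular, a ball of radius $s\leq t_0$ centered in $\Omega$ has probability
$\Theta(s^d)$.

\begin{lemma}\label{lem:rare}
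There are constants $c_0,K_0>0$ with the following property. For
$K_0\leq K\leq c_0n$ and $h=\lceil K^{1/8}\rceil$, the expected number of pairs
$(x,j)$ such that $K/2\leq j<2K$ and $x$ is an $h$-tied $j$-peak is
$O(nh^2/\sqrt K)$.
\end{lemma}
\begin{proof}
Take $K_0$ so large that $h\leq K/4$, and put $R=(K/n)^{1/d}$. Choose constants
$c_1<c_2$ such that, wherever a sample point lies, its expected degree is at most
$K/8$ at radius $c_1R$ and at least $6K$ at radius $c_2R$. Take $c_0$ small, in
particular so that $2c_2R\leq t_0$.

\emph{Localizing the scale.} Call a sample point $x$ \emph{typical} if
$\deg_{c_1R}(x)<K/4$ and $\deg_{c_2R}(x)>3K$. By Chernoff's bound, the other
points contribute at most $2Kne^{-\Omega(K)}$ pairs in expectation. If $x$ is
typical and tied, then the number $t$ in \cref{def:tied} lies in $[c_1R,c_2R]$.
Divide this range into $K$ equal intervals $[t_i,t_{i+1}]$, $1\leq i\leq K$.

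Tile $\bR^d$ by cubes of diameter $c_1R/20$. Only $O(n/K)$ of them meet $\Omega$.
A typical point has $r_j>c_1R$, so by \cref{lem:peaks} a cube contains at most
one typical $j$-peak for each $j$.

Call a cube $A$ and an index $i$ \emph{irregular} if some sample point $y$ within
distance $2c_2R$ of $A$ has $\deg_{t_{i+1}}(y)-\deg_{t_i}(y)>h$. The expected
number of sample points within that distance of $A$ is $O(K)$. Given the position
of $y$, the difference of degrees is binomial with bounded mean. So $(A,i)$ is
irregular with probability at most $O(K)\cdot O(1)^h/h!=O(K^{-2})$. There are
$O(n)$ choices of $(A,i)$, and each accounts for at most $2K$ pairs $(x,j)$.
Irregular choices therefore contribute $O(n/K)$ pairs in expectation.

\emph{Reduction to two maxima.} For a cube $A$ that contains sample points, let
$m_i(A)$ be the maximum of $\deg_{t_i}$ over them. Let $x\in A$ be a typical tied
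$j$-peak, with $t\in[t_i,t_{i+1}]$ and with partner $x'$ in a cube $A'$. Suppose
that $(A,i)$ is not irregular. We have $A\subset B(x,t)$ and $A'\subset B(x',t)$,
and passing from $t$ to $t_i$ lowers the degrees of $x$ and $x'$ by at most $h$.
Hence both $m_i(A)$ and $m_i(A')$ lie in $[j-2h,j+h]$. In particular
\begin{equation}\label{eq:tie}
  |m_i(A)-m_i(A')|\leq3h,
\end{equation}
and $m_i(A)$ leaves at most $3h+1$ possibilities for $j$. Moreover, there are
points $u\in A\cap\Omega$ and $u'\in A'\cap\Omega$ with
$t_i\leq|uu'|\leq2c_2R$. This last condition does not depend on the sample, and
$O(n)$ triples $(A,A',i)$ satisfy it. It now suffices to show, for each such
triple, that with probability $O(h/\sqrt K)$ both cubes contain sample points
and~\eqref{eq:tie} holds.

\emph{Fluctuation of the difference.} Take $e$ as in~\eqref{eq:cone}. Exchanging
the two cubes if necessary, assume $\langle e,u-u'\rangle\geq0$. The point
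$z=u+(t_i/2)e$ has $|zu|=t_i/2$ and $|zu'|\geq\sqrt{5/4}\,t_i>1.1\,t_i$. Let $W$
be the ball around $z$ of radius $\min\{\theta/2,1/20\}\,t_i$. It lies in
$\Omega$ and has probability $\Theta(K/n)$. The cubes have diameter at most
$t_i/20$. So every point of $W$ is at distance between $0.4\,t_i$ and $0.6\,t_i$
from every point of $A$, and at distance greater than $t_i$ from $A'$. Thus a
sample point in $W$ lies in neither cube, adds exactly one to $m_i(A)$, and does
not affect $m_i(A')$.

Choose $W'\subset\Omega$ with the same probability as $W$, at distance greater
than $t_i$ from both cubes. This is possible for small $c_0$. Condition on the
set of indices of the sample points in $W\cup W'$, say $s$ of them, and on the
positions of all other points. This determines whether both cubes contain sample
points. If they do, then $m_i(A)-m_i(A')$ is a constant plus a binomial variable
with parameters $s$ and $1/2$. Each value of this variable has probability at
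most $(s+1)^{-1/2}$, so~\eqref{eq:tie} has conditional probability at most
$(6h+1)(s+1)^{-1/2}$. Finally, $s$ is binomial with parameters $n$ and
$p=\Theta(K/n)$, and
\[
  \Exp\bigl[(s+1)^{-1/2}\bigr]\leq\Exp\bigl[(s+1)^{-1}\bigr]^{1/2}
  \leq\bigl((n+1)p\bigr)^{-1/2}=O(K^{-1/2}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:random}]
Summands with top row $0$ are intervals. Group the others by the power of two $K$
for which their top row $k$ lies in $[K,2K)$. By \cref{lem:peaks}, a group has at
most $\sum_{K\leq k<2K}p_k\leq\kappa n$ summands, where $\kappa\leq5^d$. So the
$O(1)$ groups with $K<K_0$ or $K>c_0n$ contribute $O(n)$.

For any other $K$, let $h=\lceil K^{1/8}\rceil$. A summand that is nonzero in a
row $j<k-h$ is nonzero in all the rows $k-h,\dots,k$, and these lie in
$[K/2,2K)$. The number of such summands is at most
\[
  \frac1h\sum_{K/2\leq j<2K}p_j\leq\frac{3\kappa n}{h}=O(nK^{-1/8}).
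\]
The remaining non-interval summands are covered by \cref{thm:ties}. A tied pair
$(x,j)$ is used for at most $h+1$ values of $k$. By \cref{lem:rare}, the expected
number of these summands is $O(nh^3/\sqrt K)=O(nK^{-1/8})$. Summing over the
powers of two gives $\Exp[\countNon_n]\leq Cn$.

By \cref{thm:intervals} we have $\countInt_n\geq n/2$, and Jensen's inequality
gives
\[
  \Exp\left[\frac{\countInt_n}{\countInt_n+\countNon_n}\right]
  \geq\Exp\left[\frac{n/2}{n/2+\countNon_n}\right]\geq\frac{1}{1+2C}. \qedhere
\]
\end{proof}

\section{Discussion}

\Cref{thm:random} is weaker than its density-Rips counterpart
in~\cite{alonsoKerber} in two respects. Its constant is not explicit, and it
needs a density that is bounded below, which excludes Gaussians. It would be
interesting to know whether the proportion of intervals converges, and whether it
exceeds one half. We have also realized \cref{ex:many} only in a doubling metric,
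and not in a Euclidean space.

The skeleton stores the clusters and the maps between them, but not the cluster
of each individual point. Its size leaves room for faster algorithms in low
dimension, and we do not know whether it can be computed in subquadratic time in
the plane. Finally, all our arguments are specific to connected components. In
higher homological dimensions a class need not be born at a peak, and the true
size of the degree-Rips module remains open.

\end{document}
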